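\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathsf E}
\newcommand{\pp}{\mathsf p}
\newcommand{\G}{\mathcal G}
\newcommand{\ent}{\mathfrak h}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Persistence of hyperbolic solutions under power-law memory:\\
Applications to chaos in fractional-order systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the orders for which an autonomous system of Caputo fractional differential equations can be chaotic. For $(\alpha_1,\dots,\alpha_d)\in(0,1]^d$, there is a system of these orders with positive entropy if and only if $d\ge3$, or $d=2$ and $(\alpha_1,\alpha_2)\ne(1,1)$. The vector field can be taken polynomial. Thus the Poincar\'e--Bendixson obstruction disappears as soon as one order is fractional, and chaos occurs at arbitrarily small total order. This disproves a conjecture of Deshpande and Daftardar-Gejji.

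We also show that every hyperbolic set without equilibria of an ODE persists when the derivatives are replaced by fractional ones of orders close to one. In particular, the fractional Lorenz system with the classical parameters is chaotic for such orders.

Both results are obtained by correcting hyperbolic solutions of a memoryless problem, in space and in time, through a fixed point equation for whole trajectories.
\end{abstract}

{\footnotesize
\emph{Mathematics Subject Classification.} 34A08, 34K23, 37D05, 37B40, 45D05.

\textbf{Keywords:} Fractional differential equations; Hyperbolic sets; Symbolic dynamics; Infinite memory; Lorenz system.}

\tableofcontents

\section{Introduction}

We look for complicated trajectories $x\colon[0,\infty)\to\R^d$ of the autonomous system
\begin{equation}\label{model}
D^{\alpha_i}x_i(t)=f_i(x(t)),\qquad i=1,\dots,d,
\end{equation}
where $f$ is locally Lipschitz, $\alpha=(\alpha_1,\dots,\alpha_d)\in(0,1]^d$, and $D^a$ is the Caputo derivative. That is, $x$ is continuous and
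\[
x_i(t)=x_i(0)+\frac1{\Gamma(\alpha_i)}\int_0^t(t-\tau)^{\alpha_i-1}f_i(x(\tau))\,d\tau .
\]
The number $\alpha_1+\dots+\alpha_d$ is called the \emph{total order}.

If all the orders equal one, \eqref{model} is an ODE. Lowering an order, however slightly, changes the type of the problem. The solution then remembers its whole past, with a weight that decays only like a power. There is no flow on $\R^d$, and distinct trajectories may meet \cite{CT17}. Fractional derivatives of nonconstant periodic functions are not periodic \cite{KS12}. A semiflow can be recovered, but only on a function space \cite{DK21}.

Chaos in \eqref{model} has been reported in a large numerical literature, which includes the fractional Chua \cite{HLQ95}, Lorenz \cite{GG03} and R\"ossler \cite{LC04} systems. It leads to two questions.
\begin{itemize}
\item[(Q1)] Are the standard examples, such as the fractional Lorenz system, really chaotic?
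\item[(Q2)] How small can the dimension and the total order of a chaotic system be?
\end{itemize}
Simulations have not settled them, and some of the approximations used are known to produce spurious chaos \cite{TH07}. After a survey of the literature and new experiments, Deshpande and Daftardar-Gejji \cite{DD17} conjectured that three-dimensional systems of total order at most $2$ are never chaotic. They proposed this as a fractional counterpart of the Poincar\'e--Bendixson theorem.

\subsection{Informal main results}

We call a system chaotic when the number of its distinguishable solutions in a compact set grows exponentially with time; see Definition~\ref{def:ent}.

\begin{thm}[informal result]\leavevmode
\begin{enumerate}
\item A hyperbolic set without equilibria of $\dot x=f(x)$ survives in \eqref{model} when the orders are close to one. In particular, the fractional Lorenz system is chaotic for such orders.
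\item For every $(\alpha_1,\alpha_2)\ne(1,1)$ there is an open set of planar systems \eqref{model} whose solutions realize all sequences of two symbols.
\item Chaotic systems of orders $\alpha$ exist exactly when $d\ge3$, or $d=2$ and $\alpha\ne(1,1)$.
\end{enumerate}
\end{thm}

The precise statements are Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C} and Corollary~\ref{cor:L}. They answer (Q2) completely, and (Q1) for the Lorenz system with orders near one. We know of no earlier proof of chaos for the fractional Lorenz system, or for any system \eqref{model} of total order below $3$.

The closest rigorous results that we know concern other kinds of nonlocality. Gimeno, de la Llave and Yang \cite{GLY25} prove persistence of hyperbolic orbits under a wide class of functional perturbations. Gierzkiewicz and Szczelina \cite{GS24} prove persistence of infinitely many periodic orbits under a perturbation with bounded delay. Dipierro, Patrizi and Valdinoci \cite{DPV17} construct chaotic orbits variationally, for nonautonomous equations with a symmetric nonlocal operator.

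\begin{rmk}[on the origin of the method]
Our strategy is taken from \cite{GLY25}, which builds on the functional proof of structural stability in \cite{LMM86}. One does not study the evolution. One starts from a hyperbolic trajectory, corrects its position and its clock, and finds the corrections as a fixed point on a set preserved by a priori bounds. In \cite{GLY25} the contraction uses exponential weights and a bounded history, neither of which is available here. Our substitute is that the fractional kernel is stable under \emph{dilations} of time (Lemma~\ref{lem:k}).

Solving for an expanding coordinate backwards in time, as we do in the plane, is familiar from covering relations \cite{ZG04}. Folding by kicks applied to a rotation appears in \cite{WY02}, where the kicks are external.
\end{rmk}

\begin{rmk}[on the planar mechanism]
A planar flow cannot fold a transversal segment. With memory it can. There is a short force that has no radial effect while it acts, and moves the orbit radially afterwards (Lemma~\ref{lem:pulse}). The vector field can therefore read the radius and apply this force with any strength that depends on it. We use this to throw the orbit far down a slowly expanding spiral. The memory fades while the orbit climbs back, and the return map is close to a prescribed interval map.
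\end{rmk}

\begin{rmk}[on what is not proved]
We obtain symbolic dynamics and positive entropy, but no strange attractor. The admissible orders in Corollary~\ref{cor:L} are not made explicit. The planar vector fields are constructed for the purpose, and are not among the models of \cite{DD17}.
\end{rmk}

\subsection{Organization of the paper}

Section~\ref{sec:unp} fixes the notions of solution and entropy, and describes the two unperturbed problems. Section~\ref{sec:con} derives the equations for the corrections. Section~\ref{sec:pre} defines the fixed point operators and states the two main theorems, which are proved in Section~\ref{sec:pf}. Section~\ref{sec:app} treats the Lorenz system and the classification of the orders.

\section{The unperturbed problems}\label{sec:unp}

\subsection{Solutions and entropy}

For $0<a\le1$ let $\E_a(t)=\sum_{j\ge0}(-t^a)^j/\Gamma(aj+1)$ and $R_a=-\E_a'$. The function $\E_a$ is completely monotone and decreases from $1$ to $0$, and $R_a$ has Laplace transform $1/(\zeta^a+1)$ \cite{GM97}. Write $\E_\alpha$ and $R_\alpha$ for the diagonal matrices with entries $\E_{\alpha_i}$ and $R_{\alpha_i}$, and put $g(x)=x+f(x)$. By variation of constants \cite{GM97}, \eqref{model} is equivalent to
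\begin{equation}\label{caputo}
x(t)=\E_\alpha(t)x(0)+\int_0^tR_\alpha(t-\tau)g(x(\tau))\,d\tau .
\end{equation}
We call its solutions on $[0,\infty)$ \emph{Caputo solutions}. Moving the initial time to $-\infty$ gives
\begin{equation}\label{entire}
x(t)=\int_{-\infty}^tR_\alpha(t-\tau)g(x(\tau))\,d\tau .
\end{equation}
Bounded continuous solutions of \eqref{entire} on $\R$ are called \emph{entire solutions}. They may be periodic.

\begin{dfn}[Entropy]\label{def:ent}
Let $Q\subset\R^d$ be compact. Let $n(T,r)$ be the largest number of Caputo solutions that stay in $Q$ for all $t\ge0$ and are $(T,r)$-separated, meaning that any two differ by more than $r$ at some $t\in[0,T]$. Set
\[
\ent_\alpha(Q)=\lim_{r\to0}\limsup_{T\to\infty}T^{-1}\log^+ n(T,r).
\]
The system is \emph{chaotic} if $\ent_\alpha(Q)>0$ for some $Q$.
\end{dfn}

For an ODE, this is the topological entropy of the set of points whose forward orbit stays in $Q$.

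\begin{lem}\label{lem:k}
Let $k(t)=R_\alpha(t)-e^{-t}\mathrm{Id}$ and $\ep=\ep(\alpha)=\int_0^\infty(|k(t)|+t|k'(t)|)\,dt$. Then $\ep\to0$ as $\alpha\to(1,\dots,1)$. Moreover, $|tk(t)|\le\ep$ and $|\E_\alpha(t)-e^{-t}\mathrm{Id}|\le\ep$ for all $t>0$.
\end{lem}

\begin{proof}
The functions $R_a$ and $-tR_a'$ are nonnegative. The first has integral $1$, and so does the second, by an integration by parts. The power series shows that they converge pointwise to $e^{-t}$ and $te^{-t}$ as $a\to1$. By Scheff\'e's lemma they converge in $L^1$. The last two bounds follow by integrating $(tk)'=k+tk'$ and $k$ from $0$.
\end{proof}

\subsection{Hyperbolic sets of an ODE}

Let $\varphi^\rho$ be the flow of $\dot x=f(x)$, with $f\in C^2$. A compact invariant set $\Lambda$ without equilibria is \emph{hyperbolic} if it carries a continuous invariant splitting $E^s\oplus E^c\oplus E^u$, with $E^c=\R f$, such that $D\varphi^\rho$ contracts $E^s$ and $D\varphi^{-\rho}$ contracts $E^u$ at a uniform exponential rate.

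Such a set is \emph{expansive} \cite{BW72,FH19}: for each $\tau_0>0$ there is $r>0$ with the following property. If $p,p'\in\Lambda$ and $|\varphi^\rho p-\varphi^{\chi(\rho)}p'|\le r$ for all $\rho$, where $\chi$ is continuous and $\chi(0)=0$, then $p'=\varphi^\tau p$ with $|\tau|<\tau_0$.

Let $\xi(\rho)=\varphi^\rho p$ be an orbit in $\Lambda$. Denote by $U(\rho,\sigma)$ the fundamental matrix of its variational equation, and by $\Pi^s,\Pi^c,\Pi^u$ the projections along it. Let $J=\R$ or $J=[0,\infty)$. For a bounded continuous $n\colon J\to\R^d$, define $\mathcal Ln=(v,\vartheta)$ by
\begin{equation}\label{Lop}
\vartheta f(\xi)=-\Pi^cn,\qquad
v(\rho)=\int_{\inf J}^\rho U(\rho,\sigma)\Pi^sn\,d\sigma-\int_\rho^\infty U(\rho,\sigma)\Pi^un\,d\sigma .
\end{equation}
Then $v'=Df(\xi)v+\vartheta f(\xi)+n$. The operator $\mathcal L$ is bounded in the supremum norm, uniformly in $p$.

\subsection{A slowly expanding planar spiral}

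In the planar problem we identify $(x_1,x_2)$ with $z=x_1+ix_2$, so that real $2\times2$ matrices act on $\C$. Exchanging coordinates, we assume $\alpha_2<1$. Put $\nu=\min(\alpha_1,\alpha_2)$. For small $\gamma\ge0$ let
\[
s=\gamma+i,\qquad
M=\begin{pmatrix}\Re s^{\alpha_1}&-\Im s^{\alpha_1}\\ \Im s^{\alpha_2}&\Re s^{\alpha_2}\end{pmatrix},\qquad
\Delta(\zeta)=\operatorname{diag}(\zeta^{\alpha_1},\zeta^{\alpha_2})-M .
\]
The matrix $M$ is chosen so that $\Delta(s)(1,-i)^\top=0$, which makes $e^{st}$ a mode of $D^\alpha z=Mz$. Let $G$ be the real matrix function with Laplace transform $\Delta^{-1}$. We write $G^0$ for $G$ at $\gamma=0$, and $*$ for convolution.

\begin{lem}[Green function]\label{lem:G}
For small $\gamma\ge0$ there is a real-linear map $\kappa\colon\C\to\C$ such that
\begin{equation}\label{Gsplit}
G(t)w=e^{st}\kappa w+G_1(t)w,\qquad |G_1(t)|\le C\min(t^{\nu-1},t^{-1-\nu}).
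\end{equation}
Both $\kappa$ and $G_1\in L^1(0,\infty)$ depend continuously on $\gamma$. At $\gamma=0$, the function $G^0$ is bounded and uniformly continuous on $[1,\infty)$, and
\begin{equation}\label{sign}
\Re(\kappa i)<0,\qquad \sup_{k\in\Z,\ k\ge1}\Re\bigl(G^0(2\pi k)\,i\bigr)<0 .
\end{equation}
\end{lem}

\begin{proof}
Let $A_j=\pi\alpha_j/2$, $\pp_j(\zeta)=(\zeta^{\alpha_j}-\cos A_j)/\sin A_j$ and $\mathsf D=1+\pp_1\pp_2$. At $\gamma=0$ we have $\det\Delta=\sin A_1\sin A_2\,\mathsf D$.

\emph{Step 1: the cut.} Let $\zeta=re^{i\pi}$ with $r>0$. Then $\pp_j$ lies on the ray that starts at $-\cot A_j$ in the direction $e^{2iA_j}$, so $\arg\pp_j\in[2A_j,\pi]$. If $\alpha_1+\alpha_2>1$, it follows that $\arg(\pp_1\pp_2)\in(\pi,2\pi]$. Hence
\begin{equation}\label{cut1}
\mathsf D\ne0,\qquad \Im(1/\mathsf D)\ge0\qquad(\alpha_1+\alpha_2>1).
\end{equation}
In the remaining case we claim that
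\begin{equation}\label{cut2}
|\mathsf D|\ge1/4\qquad(\alpha_1+\alpha_2\le1).
\end{equation}

Suppose $r\ge1$. Then $|\zeta^{\alpha_j}-\cos A_j|\ge|e^{2iA_j}-\cos A_j|\ge\sin A_j$, so $|\pp_j|\ge1$ for both $j$. One of the $A_j$ is at most $\pi/4$, and for that index $|\pp_j|\ge\Im\pp_j=2r^{\alpha_j}\cos A_j\ge\sqrt2$. So $|\mathsf D|\ge\sqrt2-1$.

Suppose $r\le1$. Then
\[
\sin A_j\,\Re(\pp_je^{-iA_j/2})=r^{\alpha_j}\cos(3A_j/2)-\cos A_j\cos(A_j/2)<0,
\]
so $\arg\pp_j>\pi/2+A_j/2$. If $A_1+A_2\ge\pi/6$, this gives $|\mathsf D|\ge\sin(\pi/12)>1/4$. If $A_1+A_2<\pi/6$, note that the line containing the ray is at distance $2\cos^2A_j$ from the origin. Thus $|\pp_1\pp_2|\ge4\cos^2(A_1+A_2)\ge3$. This proves \eqref{cut2}.

\emph{Step 2: the splitting.} For all orders in $(0,1]^2$, the function $\mathsf D$ is nonzero at $0$ and on both sides of the cut. It tends to infinity with $|\zeta|$, locally uniformly in the orders. The number of its zeros in $|\arg\zeta|<\pi$ is therefore independent of the orders. At $(1,1)$ we have $\mathsf D=1+\zeta^2$, so this number is two. Since $\pp_j(\pm i)=\pm i$, the zeros are $\pm i$, and they are simple. By Rouch\'e's theorem, for small $\gamma$ the only zeros of $\det\Delta$ are the simple zeros $s$ and $\bar s$.

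The residue of $\Delta^{-1}$ at $s$ has its range in $\ker\Delta(s)=\C(1,-i)^\top$. So the two poles contribute a term $e^{st}\kappa w$ to $G(t)w$. By Cauchy's formula, the rest is
\[
G_1(t)=-\frac1\pi\int_0^\infty e^{-rt}\,\Im\bigl(\Delta(re^{i\pi})^{-1}\bigr)\,dr .
\]
The imaginary part is $O(\min(r^\nu,r^{-\nu}))$, uniformly in $\gamma$. This gives \eqref{Gsplit} and the continuity statements.

\emph{Step 3: the signs.} Let $\gamma=0$. The number $\Re(G^0(t)i)$ is the $(1,2)$ entry of $G^0(t)$. It equals $-S(t)/\sin A_2$, where $S$ has Laplace transform $1/\mathsf D$. We have
\[
\mathsf D'(i)=\Xi+i\Sigma,\qquad \Xi=\alpha_1\cot A_1+\alpha_2\cot A_2>0,\qquad\Sigma=\alpha_1+\alpha_2 .
\]
Hence $S(2\pi k)=S_\infty+S_1(2\pi k)$, where
\[
S_\infty=\frac{2\Xi}{\Xi^2+\Sigma^2}>0,\qquad S_1(t)=-\frac1\pi\int_0^\infty e^{-rt}\,\Im\frac1{\mathsf D(re^{i\pi})}\,dr .
\]
Also $\Re(\kappa i)=-S_\infty/\sin A_2<0$.

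If $\Sigma>1$, then $1/\mathsf D$ is integrable on vertical lines to the right of its poles. So $S(0^+)=0$, that is, $S_1(0^+)=-S_\infty<0$. By \eqref{cut1}, $S_1$ is strictly increasing. Therefore $S(2\pi k)\ge S(2\pi)>0$.

If $\Sigma\le1$, then $1/2\le\Xi\le2$, because $a\cot(\pi a/2)$ decreases from $2/\pi$ and equals $1/2$ at $a=1/2$. So $S_\infty\ge4/5$. By \eqref{cut2}, $|S_1(2\pi k)|\le2/\pi^2<4/5$. This proves \eqref{sign}.
\end{proof}

For continuous $P$, the Caputo solution of $D^\alpha z=Mz+P$ with $z(0)=z_0$ is $z_0+G*(Mz_0+P)$. By \eqref{Gsplit}, this is
\begin{equation}\label{duh}
z(t)=e^{st}\,\frac{\kappa Mz_0}{s}+W(t)z_0+\int_0^tG(t-\tau)P(\tau)\,d\tau ,
\end{equation}
where $W(t)z_0=z_0-s^{-1}\kappa Mz_0+\int_0^tG_1Mz_0$. The function $W$ is bounded and uniformly continuous.

\section{Construction of perturbative solutions}\label{sec:con}

\subsection{Form of the correction for orders near one}\label{sec:form}

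Fix an orbit $\xi$ in $\Lambda$, and $J=\R$ or $[0,\infty)$. We look for $x$ in the form
\begin{equation}\label{ansatz}
x(\psi(\rho))=\xi(\rho)+v(\rho)+q(\rho),\qquad\psi(\rho)=\int_0^\rho(1+\vartheta(\sigma))\,d\sigma .
\end{equation}
Here $v$ corrects the position, $\vartheta$ corrects the clock, and $q$ is the contribution of the memory. Define
\begin{align*}
\mathcal N[v,\vartheta,q]&=(1+\vartheta)\bigl(f(\xi+v+q)+q-f(\xi)\bigr)-Df(\xi)v,\\
\mathcal Q[v,\vartheta,q](\rho)&=\int_{\inf J}^\rho k\bigl(\psi(\rho)-\psi(\sigma)\bigr)\,g\bigl((\xi+v+q)(\sigma)\bigr)(1+\vartheta(\sigma))\,d\sigma .
\end{align*}
When $J=[0,\infty)$, we add to $\mathcal Q$ the term $(\E_\alpha(\psi(\rho))-e^{-\psi(\rho)})(\xi(0)+v(0))$.

Suppose that $v,\vartheta,q$ are bounded and continuous, that $|\vartheta|\le1/2$, and that
\begin{equation}\label{inv}
(v,\vartheta)=\mathcal L\mathcal N[v,\vartheta,q],\qquad q=\mathcal Q[v,\vartheta,q].
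\end{equation}
Put $y=(\xi+v)\circ\psi^{-1}$. The first equation gives $\dot y=-y+g(x)$. So $y$ equals the right side of \eqref{entire}, or of \eqref{caputo} with initial value $y(0)$, taken with all orders equal to one. By the second equation, $x-y=q\circ\psi^{-1}$ is the difference between the right sides for the orders $\alpha$ and for the orders one. Hence $x$ is an entire solution if $J=\R$, and a Caputo solution if $J=[0,\infty)$.

\subsection{The planar vector field}\label{sec:field}

\begin{lem}[A force with delayed radial effect]\label{lem:pulse}
Let $\gamma=0$. There are $\delta\in(0,1/2)$, $c\in(0,1]$ and a smooth $u_*\colon[0,\delta]\to\C$, vanishing on $[0,\delta/2]$, with the following properties. Extend $u_*$ by zero and put $\varrho(t)=\Re\bigl(e^{-it}(G^0*u_*)(t)\bigr)$. Then
\begin{enumerate}
\item $\varrho=0$ on $[0,\delta]$;
\item $\Re\int e^{-i\tau}\kappa u_*(\tau)\,d\tau=1$, and $|\varrho(t)-1|\le Ct^{-1-\nu}$ for $t\ge1$;
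\item $\varrho\ge c$ on $[2\pi k,2\pi k+\delta]$ for every integer $k\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $0\le\beta\in C_c^\infty(1/2,1)$ with $\beta\ne0$. On $[0,\delta]$ set $w(t)=i\beta(t/\delta)e^{it}$ and $P=D^\alpha w-Mw$, and extend $P$ by zero. By \eqref{duh}, $G^0*P=w$ on $[0,\delta]$, and $\Re(e^{-it}w)=0$. So every real multiple of $P$ satisfies (1).

The components of $w$ are $-\beta(t/\delta)\sin t$ and $\beta(t/\delta)\cos t$. By scaling, $D^{\alpha_1}w_1=O(\delta^{1-\alpha_1})$, and
\[
\delta^{\alpha_2}P(\delta\tau)\to i\,D^{\alpha_2}\beta(\tau)\qquad\text{uniformly on }[0,1]\text{ as }\delta\to0 .
\]
Since $\alpha_2<1$,
\[
c_0:=\int_0^1D^{\alpha_2}\beta\,d\tau=\frac1{\Gamma(1-\alpha_2)}\int_0^1(1-\tau)^{-\alpha_2}\beta(\tau)\,d\tau>0 .
\]
So the measures $\delta^{\alpha_2-1}P\,dt$ have bounded variation and converge to $ic_0$ times the Dirac mass at $0$.

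Put $n_\delta=\Re\int e^{-i\tau}\kappa P\,d\tau$. Then $\delta^{\alpha_2-1}n_\delta\to c_0\Re(\kappa i)\ne0$. Take $u_*=P/n_\delta$. Now (2) follows from \eqref{Gsplit}. By the uniform continuity of $G^0$, the values of $\varrho$ on $[2\pi k,2\pi k+\delta]$ tend to $\Re(G^0(2\pi k)i)/\Re(\kappa i)$ as $\delta\to0$, uniformly in $k\ge1$. With \eqref{sign}, this gives (3) for small $\delta$.
\end{proof}

Fix $\delta$, $c$ and $u_*$. Let $I_\pm=\{m:|m\mp\frac12|\le\frac14\}$, and fix a smooth $F\colon\R\to\R$ with
\[
F(m)=8m\mp4\quad\text{on }I_\pm .
\]
The orbits of $F$ that stay in $I_+\cup I_-$ are the hyperbolic solutions that we will correct.

Let $N$ be a large integer, and put $\omega=N^{-\nu/2}$. Multiplying $u_*$ by a cutoff with values in $[0,1]$, we obtain a smooth $u$ supported in some $[\delta/2,\delta']$, with $\delta'<\delta$, such that
\begin{equation}\label{cutoff}
\|u-u_*\|_{L^1}+\sup_t|G^0*(u-u_*)(t)|\le N^{-2}.
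\end{equation}
Choose a real $V\in C_c^\infty(-3,3)$ with $|V|\le CN$ and
\[
V(m)=F(m)-m-2\pi N\qquad\text{for }|m|\le2 .
\]
For small $\gamma>0$, use the coordinates $z=\exp(s\theta+\gamma m)$ in the sector $0\le\theta\le\delta$. Along a spiral $z=z_1e^{st}$, the coordinate $m$ is constant in the sector and increases by $2\pi$ at each turn. Define
\[
h(z)=\gamma V(m)u(\theta)\ \text{ in the sector},\qquad h=0\ \text{ elsewhere},\qquad f_0(z)=Mz+h(z).
\]
Then $h$ is smooth, $|h|\le C\gamma N$, and $h$ is supported in the \emph{gate}
\[
\G=\{\delta/2\le\theta\le\delta',\ |m|\le3\}.
\]
Let $\G_\pm$ be the part of $\G$ where $\pm m\ge1/8$.

We will treat all fields $f(z)=Mz+H(z)$ with $H$ Lipschitz and $\sup|H-h|\le\eta\le\gamma^2$. The parameters are chosen in the order $N$, $\gamma$, $\eta$. The constants in $C$ and $O(\cdot)$ depend on none of them. Those in $O_N(\cdot)$ may depend on $N$, and $o(1)$ tends to zero uniformly as $\gamma\to0$ with $N$ fixed.

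\subsection{The equation for one cycle}\label{sec:cycle}

Put $T^*=2\pi N+\delta/4$, and let $\mathcal B$ be the closed ball of radius $\gamma\omega$ in $C([0,T^*],\C)$. An element $b\in\mathcal B$ stands for the memory of earlier cycles. Given $m\in I_+\cup I_-$ and $b\in\mathcal B$, consider
\begin{equation}\label{cycle}
z(t)=e^{st+\gamma m}+b(t)+\int_0^tG(t-\tau)H(z(\tau))\,d\tau,\qquad0\le t\le T^* .
\end{equation}
Since $H$ is bounded and Lipschitz, there is a unique solution, and it depends continuously on $(m,b)$. Its \emph{amplitude} is
\[
a(t)=e^{st+\gamma m}+\int_0^te^{s(t-\tau)}\kappa H(z(\tau))\,d\tau .
\]
Thus $\dot a=sa+\kappa H(z)$ and $z=a+b+G_1*H(z)$. Lemma~\ref{lem:cycle} shows that $a$ is real and positive at a unique time $T$ near $2\pi N$. We write $a(T)=e^{\gamma m'}$.

A Caputo solution also needs an initial leg. Since $\kappa\ne0$ and $M$ is invertible, there are $w_0\in\C$ and arbitrarily large $t_*$ with $s^{-1}\kappa Mw_0=e^{-it_*}$. For $|m|\le1$ put $z_0=e^{\gamma(m-t_*)}w_0$. Fix $t_*$ so large that $\sup_t|W(t)z_0|\le\gamma\omega/4$. By \eqref{duh}, the Caputo solution that starts at $z_0$ satisfies
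\begin{equation}\label{leg}
z(t)=e^{s(t-t_*)+\gamma m}+W(t)z_0+\int_0^tG(t-\tau)H(z(\tau))\,d\tau .
\end{equation}
We consider it on $[0,t_*+\delta/4]$. We define $a$, $T$ and $m'$ as above, with $e^{s(t-t_*)+\gamma m}$ as the free term of $a$ and with $T$ near $t_*$.

\section{Precise formulation}\label{sec:pre}

\subsection{The operators and the spaces}\label{sec:op}

For orders near one, we solve \eqref{inv} by finding a fixed point of
\[
\Gamma_1[v,\vartheta,q]=\bigl(\mathcal L\mathcal N[v,\vartheta,q],\ \mathcal Q[v,\vartheta,q]\bigr).
\]
It acts on bounded continuous triples on $J$, with the norm $\|v\|_\infty+\|\vartheta\|_\infty+K\|q\|_\infty$. The weight $K\ge1$ is chosen below.

In the plane, fix a sequence of signs $\sigma_j$. The indices are $j\in\Z$ for entire solutions and $j\ge0$ for Caputo solutions. Let
\[
\mathcal X=\prod_j(I_{\sigma_j}\times\mathcal B),
\]
with the product topology. In the Caputo case we add a factor $m_{-1}\in[-1,1]$ for the initial leg.

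Given a point $(m_j,b_j)_j$ of $\mathcal X$, solve \eqref{cycle} for each $j$, and \eqref{leg} for $j=-1$ in the Caputo case. This gives $z_j,a_j,T_j,m_j'$. Define the clock by $t_{j+1}=t_j+T_j$, starting from $t_0=0$ in the entire case and from $t_{-1}=0$ in the Caputo case. Put
\[
P(t)=H(z_j(t-t_j))\qquad\text{for }t_j\le t<t_{j+1}.
\]
In the Caputo case, $P=0$ for $t<0$. The operator $\Gamma_2$ returns
\begin{equation}\label{G2}
\begin{aligned}
\widehat m_j&=\frac{\sigma_j}2+\frac{m_{j+1}-(m_j'-F(m_j))}8,\\
\widehat b_j(t)&=\int_{-\infty}^{t_j}G_1(t_j+t-\tau)P(\tau)\,d\tau+W(t_j+t)z_0 .
\end{aligned}
\end{equation}
In the entire case the last term is omitted. In the Caputo case we also set $\widehat m_{-1}=m_0-(m_{-1}'-m_{-1})$. Thus the expanding coordinate is computed from the future and the memory from the past.

\subsection{The main results}

\begin{thm}[Persistence of hyperbolic sets]\label{thm:A}
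Let $f\in C^2(\R^d,\R^d)$, and let $\Lambda$ be a compact hyperbolic set without equilibria of $\dot x=f(x)$. There is $C>0$ such that the following holds for all $\alpha$ close to $(1,\dots,1)$, with $\ep=\ep(\alpha)$.
\begin{enumerate}
\item For each $p\in\Lambda$ there are an entire solution $X_p$ and a time change $\psi_p$ with
\[
\psi_p(0)=0,\qquad|\psi_p'-1|\le C\ep,\qquad|X_p(\psi_p(\rho))-\varphi^\rho p|\le C\ep\quad(\rho\in\R).
\]
There are also a Caputo solution and a time change with the same properties for $\rho\ge0$.
\item The map $p\mapsto X_p$ is a homeomorphism onto its image, for the topology of locally uniform convergence. It satisfies $X_{\varphi^\rho p}=X_p(\psi_p(\rho)+\cdot\,)$. In particular, periodic orbits give periodic entire solutions.
\item For every compact neighborhood $Q$ of $\Lambda$,
\[
\liminf_{\alpha\to(1,\dots,1)}\ent_\alpha(Q)\ge h_{\rm top}(\varphi|_\Lambda).
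\]
\end{enumerate}
\end{thm}

\begin{thm}[Chaos in the plane]\label{thm:B}
Let $(\alpha_1,\alpha_2)\in(0,1]^2\setminus\{(1,1)\}$. There are a smooth planar field $f_0$, disjoint compact sets $\G_\pm$, and numbers $\eta>0$, $L>2$ with the following properties. Let $f$ be locally Lipschitz with $|f-f_0|\le\eta$ on $\{|z|\le3\}$.
\begin{enumerate}
\item For every sequence of signs $(\sigma_j)_{j\ge0}$ there are a Caputo solution $z$ of \eqref{model} with $|z|\le2$, and times $t_j$ with $|t_{j+1}-t_j-L|\le1$, such that $z$ meets $\G_+\cup\G_-$ only during the intervals $[t_j,t_j+1]$. During the $j$-th interval it meets $\G_{\sigma_j}$ and not $\G_{-\sigma_j}$.
\item The same holds for two-sided sequences and entire solutions. If the sequence is periodic, the solution can be taken periodic.
\item $\ent_\alpha(\{|z|\le2\})\ge(\log2)/(L+1)$.
\end{enumerate}
\end{thm}

\section{Main ingredients of the proofs}\label{sec:pf}

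\subsection{Contraction for orders near one}

We prove Theorem~\ref{thm:A}(1). Work in the ball of radius $r\le1/2$ about $0$. In this subsection the constants are independent of $p$, $r$, $K$ and $\alpha$.

We have $\mathcal N[0]=0$. On the ball, the partial derivatives of $\mathcal N$ are $O(r)$ with respect to $v$ and $\vartheta$, and $O(1)$ with respect to $q$. So $\mathcal L\mathcal N$ has Lipschitz constant at most $C(r+1/K)$.

By Lemma~\ref{lem:k}, $\|\mathcal Q\|_\infty\le C\ep$. We claim that $\mathcal Q$ also has Lipschitz constant at most $C\ep$. Only the dependence through $\psi$ needs an argument. Interpolate linearly between two speeds $\vartheta_0$ and $\vartheta_1$, and let $\ell_\lambda=\psi_\lambda(\rho)-\psi_\lambda(\sigma)$ for $\lambda\in[0,1]$. Then
\[
|\partial_\lambda\ell_\lambda|\le(\rho-\sigma)\|\vartheta_1-\vartheta_0\|_\infty\le2\ell_\lambda\|\vartheta_1-\vartheta_0\|_\infty,
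\qquad|\partial_\sigma\ell_\lambda|\ge\tfrac12 .
\]
Therefore
\[
\int_{\inf J}^\rho|k(\ell_1)-k(\ell_0)|\,d\sigma\le4\|\vartheta_1-\vartheta_0\|_\infty\int_0^\infty t|k'(t)|\,dt\le4\ep\|\vartheta_1-\vartheta_0\|_\infty .
\]
In the additional Caputo term, the derivative of $\E_\alpha(t)-e^{-t}\mathrm{Id}$ is $-k(t)$. The bound $|tk(t)|\le\ep$ then gives the same kind of estimate. This proves the claim.

So $\Gamma_1$ has Lipschitz constant at most $C(r+1/K+K\ep)$, and $\|\Gamma_1[0]\|\le CK\ep$. Choose $r$ small, then $K$ large, then $\ep$ small. Then $\Gamma_1$ maps the ball into itself and contracts by a factor $1/2$. Its unique fixed point there has norm $O(\ep)$. By Section~\ref{sec:form}, this proves (1).

\subsection{Orbit equivalence and entropy}

We prove Theorem~\ref{thm:A}(2). For $J=\R$, the operator $\Gamma_1$ commutes with translations of $\rho$, since $\mathcal Q$ involves only differences of values of $\psi$. Uniqueness then gives $X_{\varphi^\rho p}=X_p(\psi_p(\rho)+\cdot\,)$.

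The fixed points form an equicontinuous family as $p$ ranges over $\Lambda$. Indeed, $v'$ is bounded, and $q\circ\psi^{-1}$ is the convolution of $k\in L^1$ with a bounded function. The equation $\vartheta f(\xi)=-\Pi^c\mathcal N$ is affine in $\vartheta$ with coefficient close to one, so $\vartheta$ is a continuous function of $(\xi,v,q)$. If $p_n\to p$, dominated convergence shows that every locally uniform limit of the corresponding fixed points is a fixed point for $p$ in the same ball. By uniqueness, $p\mapsto X_p$ is continuous.

Suppose $X_p=X_{p'}$. The orbits of $p$ and $p'$ are then $O(\ep)$-close up to a time change. By expansivity, $p'=\varphi^\tau p$ with $|\tau|<\tau_0$, where $\tau_0$ is as small as we wish if $\ep$ is small. So $X_p$ has period $\psi_p(\tau)$, and so does $y=e^{-t}*g(X_p)$. But $y$ stays near $\Lambda$, where $f\ne0$, and $\dot y=f(y)+O(\ep)$. Hence $y$ has no small nonzero period, and $\tau=0$. A continuous injection of a compact set is a homeomorphism onto its image, and (2) follows.

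For (3), let $\ent<h_{\rm top}(\varphi|_\Lambda)$. There is $r>0$ such that, for arbitrarily large $T$, the set $\Lambda$ contains $e^{\ent T}$ orbits that are $(T,r)$-separated. Let $r'=r/(12\max_\Lambda|f|)$. Consider the corresponding Caputo solutions, and classify their time changes by the integers
\[
\lfloor(\psi(\rho_n)-\rho_n)/r'\rfloor,\qquad\rho_n=nr'/(C\ep)\le T .
\]
These integers start at $0$ and change by at most one at each step. So there are at most $3^{C\ep T/r'}$ classes, and $|\psi-\tilde\psi|\le3r'$ on $[0,T]$ within a class.

Take two solutions in one class, and $\rho\le T$ with $|\xi(\rho)-\tilde\xi(\rho)|>r$. At $t=\psi(\rho)$ we have $|\tilde\psi^{-1}(t)-\rho|\le6r'$. Hence $|x(t)-\tilde x(t)|>r/2-2C\ep>r/4$ for small $\ep$. It follows that
\[
\ent_\alpha(Q)\ge\frac{\ent-C\ep(\log3)/r'}{1+C\ep},
\]
which proves (3). \qed

\subsection{Estimates on one cycle}

We turn to the plane, with the notation of Sections~\ref{sec:field} and \ref{sec:cycle}.

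\begin{lem}\label{lem:cycle}
Let $N$ be large and then $\gamma$ small. For $m\in I_\pm$ and $b\in\mathcal B$, the solution of \eqref{cycle} has the following properties.
\begin{enumerate}
\item $|z|\le2$, and $z(t)\notin\G$ unless $\delta/4<t<\delta$. The solution meets $\G_\pm$ and does not meet $\G_\mp$.
\item There is a unique $T\in[2\pi N-\delta/4,T^*]$ at which $a(T)$ is real and positive. The numbers $T$ and $m'$ depend continuously on $(m,b)$, and
\[
T=2\pi N+O_N(\gamma),\qquad m'=F(m)+O(\omega).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Since $|H|\le C\gamma N$, we have $z=e^{st+\gamma m}(1+w)$ with
\[
w=e^{-st-\gamma m}(b+G*H(z))=O_N(\gamma).
\]
In particular $|z|\le2$. Taking logarithms, we can write $z=\exp(s\theta(t)+\gamma\mu(t))$ with real continuous functions
\begin{equation}\label{mu}
\theta(t)=t+O_N(\gamma),\qquad
\mu(t)=m+\gamma^{-1}\Re\bigl[e^{-it}\bigl(b+G^0*h(z)\bigr)(t)\bigr]+o(1).
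\end{equation}
Here we used $\eta\le\gamma^2$ and the convergence $G\to G^0$ in $L^1(0,T^*)$. When $\theta(t)\in[2\pi k,2\pi k+\delta]$, the sector coordinates of $z(t)$ are $(\theta-2\pi k,\ \mu+2\pi k)$. So, for small $\gamma$, $z(t)\in\G$ requires $t\in(2\pi k+\delta/4,\ 2\pi k+\delta)$ for some $0\le k\le N-1$.

\emph{The first passage.} For $t\in[0,\delta]$,
\[
h(z(t))=\gamma\bigl(V(\mu(t))u(t)+o(1)\bigr).
\]
As long as $|\mu-m|\le1$, we have $|V(\mu)-V(m)|\le C|\mu-m|$. This constant does not depend on $N$, because $V'=F'-1$ on $[-2,2]$. By Lemma~\ref{lem:pulse}(1) and \eqref{cutoff}, the term $V(m)u$ contributes only $O(1/N)$ to \eqref{mu} on $[0,\delta]$. Since $|u|\le|u_*|$, we obtain
\[
|\mu(t)-m|\le C\omega+C\int_0^t(t-\tau)^{\nu-1}|\mu(\tau)-m|\,d\tau .
\]
The singular Gr\"onwall inequality \cite[Lemma 7.1.1]{Hen81} gives $|\mu-m|\le C\omega$. For large $N$ this is less than $1/8$, so the estimate holds on all of $[0,\delta]$. Hence $z$ crosses $\G$ inside $\G_\pm$, and
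\begin{equation}\label{force}
h(z(t))=\gamma\bigl(V(m)u(t)+O(\omega)\bigr),\qquad0\le t\le\delta .
\end{equation}

\emph{No early return.} Suppose that there is a first time $t>\delta$ with $z(t)\in\G$. Then $t\in[2\pi k,2\pi k+\delta]$ with $1\le k\le N-1$, and $h(z)=0$ on $[\delta,t]$. By \eqref{mu}, \eqref{force} and \eqref{cutoff}, the second sector coordinate of $z(t)$ is
\[
\mu(t)+2\pi k=m+2\pi k+V(m)\varrho(t)+O(\omega),\qquad V(m)=-2\pi N+O(1).
\]
If $k\le cN/2$, Lemma~\ref{lem:pulse}(3) bounds this above by $-\pi cN+O(1)$. If $k>cN/2$, Lemma~\ref{lem:pulse}(2) gives $V(m)(\varrho(t)-1)=O(N^{-\nu})$, so the coordinate equals
\[
F(m)-2\pi(N-k)+O(\omega)\le2-2\pi+O(\omega).
\]
In both cases it is less than $-3$ for large $N$. This contradicts $z(t)\in\G$ and proves (1).

\emph{The return.} For $t\ge\delta$ we now have $\dot a=sa+O(\gamma^2)$. By \eqref{force}, \eqref{cutoff} and the continuity of $\kappa$ in $\gamma$,
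\[
\log a(t)=st+\gamma m+\gamma V(m)\int e^{-i\tau}\kappa u_*(\tau)\,d\tau+O(\gamma\omega),
\]
where $\kappa$ is taken at $\gamma=0$. So $\arg a=t+O_N(\gamma)$, and its derivative is $1+o(1)$. This gives the existence, uniqueness and continuity of $T$, and $T=2\pi N+O_N(\gamma)$. Taking real parts at $t=T$ and using Lemma~\ref{lem:pulse}(2),
\[
m'=2\pi N+m+V(m)+O(\omega)=F(m)+O(\omega).\qedhere
\]
\end{proof}

The initial leg is simpler. Choose $\eta\le\gamma^2$ so small that
\[
\eta\int_0^{t_*+1}\bigl(|G(t)|+e^{\gamma t}|\kappa|\bigr)\,dt\le\gamma^2 .
\]
Until it first meets $\G$, the solution of \eqref{leg} stays within $\gamma\omega$ of the spiral $e^{s(t-t_*)+\gamma m}$. For $t\le t_*+\delta/4$, this spiral is at distance at least $\gamma/2$ from $\G$. Indeed, it has not yet reached the angles of the gate on its last turn, and on the earlier turns its second coordinate is at most $1-2\pi<-5$. So the leg avoids $\G$, satisfies $|z|\le2$, and has $a=e^{s(t-t_*)+\gamma m}+O(\gamma^2)$. Consequently $T$ and $m'$ are continuous in $m$, and
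\begin{equation}\label{legest}
T=t_*+O(\gamma^2),\qquad m'=m+O(\gamma).
\end{equation}

\subsection{Propagated bounds and the fixed point}

\begin{lem}\label{lem:fix}
The operator $\Gamma_2$ maps $\mathcal X$ continuously into a compact subset of $\mathcal X$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:cycle}, $|m_j'-F(m_j)|\le1$. Since $|m_{j+1}|\le3/4$, we get $|\widehat m_j-\sigma_j/2|\le7/32<1/4$. By \eqref{legest}, $|\widehat m_{-1}|\le1$.

Next, $|P|\le C\gamma N$ on the interval $[t_i,t_i+\delta]$ of each cycle, and $|P|\le\eta$ elsewhere. For $i<j$, that interval is at distance at least $N(j-i)$ from $t_j$. By \eqref{Gsplit},
\[
|\widehat b_j|\le C\gamma N\sum_{n\ge1}(Nn)^{-1-\nu}+\eta\|G_1\|_{L^1}+\frac{\gamma\omega}4
\le C\gamma N^{-\nu}+C\gamma^2+\frac{\gamma\omega}4\le\gamma\omega .
\]
So $\Gamma_2(\mathcal X)\subset\mathcal X$.

The functions $\widehat b_j$ have a common modulus of continuity, because $P$ is bounded, translations are continuous in $L^1$, and $W$ is uniformly continuous. By the Arzel\`a--Ascoli and Tychonoff theorems, the image is relatively compact.

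Finally, the contribution of each earlier cycle to $\widehat b_j$ is a continuous function of finitely many coordinates. The sum of these contributions converges uniformly, since $G_1\in L^1$. Hence $\Gamma_2$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $L=2\pi N$. Given $f$, replace $f-f_0$ by its composition with the radial retraction onto $\{|z|\le3\}$. This puts $f$ in the class of Section~\ref{sec:field}, and does not affect solutions with $|z|\le2$.

The set $\mathcal X$ is closed and convex in a Fr\'echet space. By Lemma~\ref{lem:fix} and the Schauder--Tychonoff theorem, $\Gamma_2$ has a fixed point. If $\sigma$ is periodic, we apply the theorem to the sequences with the same period, which $\Gamma_2$ preserves.

At a fixed point, $F(m_j)=8m_j-4\sigma_j$ and \eqref{G2} give $m_{j+1}=m_j'$. Likewise $m_0=m_{-1}'$ in the Caputo case. So the amplitudes $a_j(t-t_j)$ join into one continuous function $a$, with $\dot a=sa+\kappa P$. Since $b_j=\widehat b_j$, the pieces $z_j(t-t_j)$ join into
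\[
z(t)=a(t)+\int_{-\infty}^tG_1(t-\tau)P(\tau)\,d\tau+W(t)z_0,
\]
where the last term is absent in the entire case. This function is continuous, and $P=H(z)$.

In the Caputo case $a(0)=s^{-1}\kappa Mz_0$. So the last formula is \eqref{duh}, and $z$ is a Caputo solution.

In the entire case $a$ is bounded and $\Re s>0$, so $a(t)=-\int_t^\infty e^{s(t-\tau)}\kappa P\,d\tau$. Hence $z=G_b*H(z)$, where $G_b\in L^1(\R)$ equals $G_1(t)$ for $t>0$ and $-e^{st}\kappa$ for $t<0$. The Fourier transform of $G_b$ is the restriction of $\Delta^{-1}$ to the imaginary axis. Comparing Fourier transforms gives
\[
G_b=R_\alpha+R_\alpha*(\mathrm{Id}+M)G_b .
\]
Therefore $z=R_\alpha*(H(z)+z+Mz)$, which is \eqref{entire}. If the fixed point is periodic, so is $z$. The itinerary is given by Lemma~\ref{lem:cycle}(1). This proves (1) and (2).

For (3), consider the Caputo solutions $z$ and $\tilde z$ of two sequences that differ at some index $j$. Suppose that $|z-\tilde z|\le\gamma\omega$ up to time $\max(t_j,\tilde t_j)$. By Lemma~\ref{lem:cycle}(1),
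\[
z(t)=e^{s(t-t_i)+\gamma m_i}+O(\gamma\omega)\qquad\text{for }0\le t-t_i\le\delta/4,
\]
and similarly for $\tilde z$. If $i\le j$ and $|t_i-\tilde t_i|\le\delta/4$, we compare the two solutions at time $\max(t_i,\tilde t_i)$. This gives
\[
s(\tilde t_i-t_i)+\gamma(m_i-\tilde m_i)=O(\gamma\omega).
\]
The imaginary part gives $t_i-\tilde t_i=O(\gamma\omega)$, and then the real part gives $m_i-\tilde m_i=O(\omega)$. It follows that $|t_{i+1}-\tilde t_{i+1}|=O_N(\gamma)\le\delta/4$. The induction starts at $i=0$ by \eqref{legest}. At $i=j$ it contradicts $|m_j-\tilde m_j|\ge1/2$.

Thus $n\bigl(t_*+1+j(L+1),\gamma\omega\bigr)\ge2^{j+1}$ for every $j$, which proves (3).
\end{proof}

\section{Some consequences of the general results}\label{sec:app}

\subsection{The fractional Lorenz system}

\begin{cor}\label{cor:L}
There is $a_0<1$ such that, for all $\alpha_1,\alpha_2,\alpha_3\in(a_0,1]$, the system
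\[
D^{\alpha_1}x=10(y-x),\qquad D^{\alpha_2}y=28x-y-xz,\qquad D^{\alpha_3}z=xy-\tfrac83z
\]
is chaotic. It has a compact set of entire solutions on which time translation is orbit equivalent to a suspended horseshoe. In particular, it has infinitely many periodic entire solutions.
\end{cor}

\begin{proof}
For these parameters the Lorenz ODE has a singular-hyperbolic attractor, by Tucker's theorem \cite{Tuc02}; see also \cite{AP10}. Such an attractor is the homoclinic class of a hyperbolic periodic orbit \cite{ArP07}. It therefore contains a transversal homoclinic orbit. By the Birkhoff--Smale theorem \cite{FH19}, the flow has a suspended horseshoe $\Lambda$. This is a hyperbolic set without equilibria and with positive entropy, and Theorem~\ref{thm:A} applies.
\end{proof}

The same argument applies to every $C^2$ field with a transversal homoclinic orbit to a hyperbolic periodic orbit.

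\subsection{The orders that allow chaos}

\begin{thm}\label{thm:C}
Let $\alpha\in(0,1]^d$. If $d\ge3$, or if $d=2$ and $\alpha\ne(1,1)$, there is a polynomial $f$ for which \eqref{model} is chaotic. In the remaining cases, \eqref{model} is not chaotic for any locally Lipschitz $f$.
\end{thm}

\begin{proof}
If $d=2$ and $\alpha\ne(1,1)$, use Theorem~\ref{thm:B} and the Weierstrass approximation theorem. If $d\ge3$ and some order is below one, use such a planar system in that coordinate and one other. If $d\ge3$ and all orders equal one, use the Lorenz ODE in three coordinates. In both cases, add the equations $D^{\alpha_i}x_i=-x_i$ with $x_i(0)=0$ for the other coordinates.

For the converse, fix a compact set $Q$. Modifying $f$ outside $Q$, we may assume that it is Lipschitz with compact support. If $d=2$ and $\alpha=(1,1)$, the flow extends to the sphere. Continuous flows on compact surfaces have zero entropy \cite{You77}.

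If $d=1$, distinct Caputo solutions never meet \cite{CT17}. A $(T,r)$-separated family can therefore be ordered as $x^1<\dots<x^n$. By \eqref{caputo}, the solutions in $Q$ have a common modulus of continuity. So $\int_0^{T+1}(x^{j+1}-x^j)\,dt\ge c(r)>0$ for each $j$. Summing over $j$ gives $(n-1)c(r)\le(T+1)\operatorname{diam}Q$. Hence $\ent_\alpha(Q)=0$.
\end{proof}

Taking $d=3$ and $\alpha_1=\alpha_2=\alpha_3=a$, we obtain a chaotic polynomial system of total order $3a$ for every $a\in(0,1)$. For $a\le2/3$ this disproves the conjecture of \cite{DD17}. It also shows that no positive lower bound on the total order can replace the conjectured one.

\end{document}
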